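# Size Effect of Diagonal Random Matrices under Fitted Unfolding

Claude

*Autonomous unpublished manuscript*

## Abstract

Large diagonal random matrices are expected to show Poisson statistics, and simulations have placed the onset of this behavior near dimension $N=20$. We treat the size effect analytically when each spectrum is unfolded by a fit to its own staircase. For Gaussian entries and a least-squares polynomial of degree $d$, we prove that the nearest-neighbor spacing (NNS) distribution tends to the Poisson law if and only if $d\to\infty$ and $d/N\to0$. A cubic therefore never gives the Poisson limit. For a fit within a parametric family containing the true level density, we obtain the $1/N$ correction to the whole NNS distribution in total variation. We also obtain the number variance uniformly in the interval length. Both corrections are governed by one explicit constant, which equals $2.368\ldots$ for a least-squares Gaussian fit.

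## 1. Introduction

In random matrix theory [1, 2], a chaotic system with time-reversal symmetry is described by the Gaussian orthogonal ensemble (GOE). Its NNS distribution depends very little on the dimension, and Wigner's $2\times2$ surmise is already close to the large-$N$ limit. For a generic integrable system, the conjecture of Berry and Tabor [3] predicts

$$p(s)=e^{-s}. \tag{1.1}$$

The natural model here is a diagonal matrix with independent entries. With Gaussian entries and $N=2$ it gives [4, 5]

$$p(s)=\frac{2}{\pi}e^{-s^2/\pi}. \tag{1.2}$$

Abul-Magd and Abul-Magd [6] followed the passage from (1.2) to (1.1) numerically, unfolding with a fitted cubic or a fitted Gaussian. They reported a transition at $N\approx20$ and a gradual approach of the number variance $\Sigma^2(L)$ to $L$.

If the exact level density is used for unfolding, the levels become independent uniform variables. Their spacings are classical [7], and Riser and Kanzieper [8] have computed their power spectrum and form factor at finite $N$. A fitted unfolding makes every unfolded level depend on all the others. Simulations show that this biases short sequences towards level repulsion [9] and distorts long range statistics [10, 11].

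The closest analytical results come from statistics. Estimating parameters leaves the limit laws of spacing statistics unchanged [12]. For efficient estimators, it shifts sums over spacings by a chi-squared term [13, 14]. The limit of the staircase with estimated parameters is also known [15], and it gives $\Sigma^2(L)$ for $L$ proportional to $N$. We know of no earlier theorem that identifies the admissible polynomial degrees, or that gives the finite-size correction to the full NNS distribution after a fit.

The present paper treats both kinds of unfolding used in [6]. Theorem 1 gives a necessary and sufficient condition on the polynomial degree. For parametric fits, Theorems 2 and 3 show that

$$p_N(s)\simeq e^{-s}\Big[1-\frac{\nu}{N}\Lambda(s)\Big],\qquad \Sigma^2(L)\simeq L-\nu\frac{L^2}{N}\quad(L\ll N), \tag{1.3}$$

where $\Lambda(s)=1-2s+s^2/2$ and $\nu$ is given by (3.4). The fit need not be efficient, and the entries need not be Gaussian.

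## 2. Ensembles of Gaussian $N\times N$ diagonal matrices

Let $E_1<\dots<E_N$ be the ordered entries of a diagonal matrix with independent standard normal entries. We write $X$ for a standard normal variable, $\phi$ and $\Phi$ for its density and distribution function, and $\langle\cdot\rangle$ for an average. The staircase and its fluctuating part are

$$\mathcal N(x)=\#\{j:E_j\le x\},\qquad \xi(x)=\mathcal N(x)-N\Phi(x).$$

The NNS distribution is the law of the $i$-th unfolded spacing, with $i$ chosen uniformly from $\{1,\dots,N-1\}$. Constants $C,c>0$ may change from line to line.

Exact unfolding gives the uniform order statistics $U_j=\Phi(E_j)$ and the spacings $s_i^0=N(U_{i+1}-U_i)$. The following form of a standard property of uniform spacings [7] isolates one gap.

**Lemma 1.** Let $v,V_1,\dots,V_{N-2}$ be independent and uniform on $(0,1)$. Let $S$ be independent of them, with density

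$$\rho_N(s)=\frac{N}{N+1}\Big(1-\frac{s}{N+1}\Big)^{N-1},\qquad 0<s<N+1,$$

and put $b=S/(N+1)$. Then $U_i$, $U_{i+1}$ and the set of remaining levels have the joint law of

$$v_-=(1-b)v,\qquad v_+=v_-+b,\qquad \{V_j+b\,\kappa(V_j)\}_j, \tag{2.1}$$

where $\kappa(u)=\mathbf 1_{u>v}-u$.

*Proof.* The $N+1$ gaps of a uniform sample are uniformly distributed on a simplex. The $i$-th gap thus has the law of $b$. The other gaps, rescaled to total length one, are independent of it and are the gaps of $N-1$ uniform points. The deleted gap sits at the $i$-th of these points, which is a randomly chosen one, $v$. Reinserting the gap gives (2.1). ∎

In particular, the law of $s_i^0$ tends to (1.1).

## 3. Asymptotic analysis

In *polynomial unfolding* of degree $1\le d\le N-1$, the polynomial $P$ minimizes $\sum_j(j-P(E_j))^2$. The spacings are $s_i=P(E_{i+1})-P(E_i)$, taken in the original order of the levels.

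In *parametric unfolding*, the entries may have any continuous, strictly increasing distribution function $F_0$ on an interval. It belongs to a family of distribution functions $F_\theta$, $\theta\in\mathbb R^k$, and the unfolded levels are $NF_{\hat\theta}(E_j)$, where $\hat\theta$ is the fitted parameter. Put

$$U_j=F_0(E_j),\quad \Psi_\theta=F_\theta\circ F_0^{-1},\quad w_\theta=\partial_u\Psi_\theta,\quad g=\nabla_\theta\Psi_\theta|_{\theta=0},\quad \ell=g'.$$

We write $u^*=u(1-u)$, and $\tilde O(a)$ for a quantity bounded by $Ca\log^CN$. A sample is *regular* if all $U_j^*>N^{-5}$ and its empirical distribution function is uniformly within $N^{-1/2}\log N$ of $u$. We make two smoothness assumptions.

**(A)** For $\theta$ near $0$, $\Psi_\theta$ is a smooth increasing bijection of $(0,1)$. For $|\theta|\le N^{-1/3}$ and $u^*\ge N^{-6}$,

$$\partial_\theta^j\partial_u^l\Psi_\theta(u)=\tilde O\big((u^*)^{1-l}\big),\qquad j=1,2,\quad l=0,1,2. \tag{3.1}$$

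**(B)** On regular samples, $\hat\theta$ is a $C^1$ function of the ordered levels, and

$$\hat\theta=\frac1N\sum_j\psi(U_j)+\tilde O(N^{-1}),\qquad \frac{\partial\hat\theta}{\partial U_j}=\frac1N\Big[\psi'(U_j)+\tilde O\Big(\frac{N^{-1/2}}{U_j^*}\Big)\Big]. \tag{3.2}$$

Here $\int\psi=0$, $\int\psi\ell^T$ is the identity matrix, and

$$|\psi^{(l)}(u)|\le C(u^*)^{-l}|\log u^*|^C,\qquad l=0,1,2. \tag{3.3}$$

Integrals without limits in this setting run over $(0,1)$. By (A), $g$ vanishes at both endpoints, so $\int\ell=0$. Integration by parts shows that on regular samples the average of any mean-zero function obeying (3.3) is $\tilde O(N^{-1/2})$. Hence $\hat\theta=\tilde O(N^{-1/2})$ there.

With the Fisher information $I=\int\ell\ell^T$ and the covariance $\Omega=\int\psi\psi^T$, define

$$\nu=1+2k-\operatorname{tr}(I\Omega). \tag{3.4}$$

The Cauchy–Schwarz inequality gives $\Omega\ge I^{-1}$. Thus $\nu\le k+1$, with equality exactly for efficient fits. Exact unfolding has $k=0$ and $\nu=1$.

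**Lemma 2.** For Gaussian entries, (A) and (B) hold for both usual Gaussian fits. Matching the sample mean and variance gives $\nu=3$. Fitting $F_\theta(E_j)$ to $u_j=(j-\frac12)/N$ by least squares gives

$$\nu=\frac{19}{2}-\frac{27}{2\sqrt5}-\frac32\arcsin\frac23=2.368\ldots \tag{3.5}$$

*Proof.* With $x=\Phi^{-1}(u)$, parametrize the family as $\Psi_\theta(u)=\Phi(z)$, where $z=x+\theta_1+\theta_2x$. Each derivative in (3.1) is $\phi(z)\phi(x)^{-l}$ times a polynomial in $x$ and $\theta$. In the stated range, $x=O(\sqrt{\log N})$ and $\phi(z)/\phi(x)\to1$. Also $cu^*\le\phi(x)\le C(1+|x|)u^*$. This proves (A), with

$$g=\phi(x)(1,x),\qquad \ell=(-x,1-x^2),\qquad I=\operatorname{diag}(1,2).$$

The moment fit is a smooth function of the sample averages of $x$ and $x^2-1$. Expanding it and its gradient at zero gives (B) with $\psi=I^{-1}\ell$. Hence $\nu=3$.

The second fit minimizes $D(\theta)=(2N)^{-1}\sum_j(\Psi_\theta(U_j)-u_j)^2$. On a regular sample, $D(0)=\tilde O(N^{-1})$. If $D(\theta)\le D(0)$, then $\Psi_\theta(U_j)-U_j=\tilde O(N^{-1/2})$ at some level in $[-2,-1]$ and at some level in $[1,2]$. This forces $\theta=\tilde O(N^{-1/2})$.

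On that ball the Hessian of $D$ is $\Gamma+\tilde O(N^{-1/2})$, where $\Gamma=\int gg^T>0$. The minimizer is therefore unique and $C^1$. Implicit differentiation gives

$$\frac{\partial\hat\theta}{\partial U_j}=-\frac1N\big[\Gamma^{-1}g(U_j)+\tilde O(N^{-1/2})\big].$$

Let $\gamma$ be the primitive of $g$ with $\int\gamma=0$. Taylor's formula and the midpoint rule give

$$\nabla D(0)=\frac1N\sum_j(U_j-u_j)g(U_j)=\frac1N\sum_j\gamma(U_j)+\tilde O(N^{-1}).$$

Thus (B) holds with $\psi=-\Gamma^{-1}\gamma$, and $\int\psi\ell^T=-\int\psi'g^T$ is the identity. Explicitly,

$$\Gamma=\frac{\operatorname{diag}(1,1/3)}{2\pi\sqrt3},\qquad \gamma=\Big(\frac{\Phi(\sqrt2x)}{2\sqrt\pi},\,-\frac{e^{-x^2}}{4\pi}\Big)+\text{const}.$$

The variances of $\Phi(\sqrt2X)$ and $e^{-X^2}$ are $\frac1{2\pi}\arcsin\frac23$ and $\frac1{\sqrt5}-\frac13$. So $\Omega_{11}=\frac32\arcsin\frac23$ and $\Omega_{22}=\frac{27}{4}(\frac1{\sqrt5}-\frac13)$, which gives (3.5). ∎

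### I. Short range correlations

We begin with polynomial unfolding. Gaussian integration by parts gives the Hermite expansion

$$\Phi=\frac12+\frac1{2\sqrt\pi}\sum_{j\ge0}\frac{(-1)^j}{4^j\,j!\,(2j+1)}\,\mathrm{He}_{2j+1}.$$

The $j$-th term has squared norm at most $4^{-j}/4\pi$ in $L^2(\phi)$. The truncation $H_d$ at degree $d$ therefore satisfies

$$\langle(\Phi(X)-H_d(X))^2\rangle\le2^{-d}. \tag{3.6}$$

**Theorem 1.** For Gaussian entries and polynomial unfolding of degree $d=d_N$, the NNS distribution converges weakly to the Poisson law if and only if $d\to\infty$ and $d/N\to0$. More precisely:

(a) For $8\le d\le N/2$,

$$\big\langle\min(1,|s_i-s_i^0|)\big\rangle\le C\Big[\frac dN\sqrt{\log\frac Nd}+d^22^{-d}\Big]^{1/3}. \tag{3.7}$$

(b) For fixed $d$, the spacing $s_i$ converges in law to $S_\infty H_d'(X)/\phi(X)$, where $S_\infty$ has law (1.1) and is independent of $X$. This limit has infinite absolute mean.

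(c) If $d\ge\alpha N$ with $\alpha>0$ fixed, there is $c=c(\alpha)>0$ such that $\Pr(|s_i-1|\le e^{-cN})\ge c$ for large $N$.

Part (a) gives sufficiency. If either condition fails, then (b) or (c) applies along a subsequence and excludes (1.1).

*Proof of (a).* We first bound the residuals of the fit. We then pass from residuals to spacings by counting oscillations.

*Step 1.* Put $m=N/d$ and $R=2\sqrt{\log m}$. Since $\Pr(|X|>R)\le m^{-2}$, the event $\mathcal A$ that at most $d/4$ levels lie outside $[-R,R]$ has probability at least $1-4/m$.

Let $n$ be the largest odd integer not exceeding $d/8$, and let $T_n$ be the Chebyshev polynomial. We use Jackson's kernel [16], $J(t)\propto(T_n(t)/t)^4$, normalized on $[-1,1]$. On this interval $|T_n(t)/t|\le\min(n,1/|t|)$, and $|T_n(t)/t|\ge2n/\pi$ for $|t|\le1/n$. Consequently

$$\int_{-1}^1t^2J\,dt\le\frac C{d^2},\qquad \int_{-1}^1|t|J\,dt\le\frac Cd. \tag{3.8}$$

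The kernel is very large outside $[-1,1]$, so we multiply it by a factor that vanishes at every distant level. For real $x,y$, put $h(y)=R+|y|$ and $t=(x-y)/h(y)$, and define

$$W_y(x)=\prod_{j:\,|E_j-y|>h(y)}\Big(1-\frac{(x-y)^2}{(E_j-y)^2}\Big),$$

$$Q(x)=\int_{-\infty}^\infty J(t)\,W_y(x)\,(1+t\operatorname{sgn}y)\,\xi(y)\,\frac{dy}{h(y)}.$$

Only levels outside $[-R,R]$ enter the product. On $\mathcal A$, therefore, $Q$ is a polynomial of degree at most $4(n-1)+d/2+1\le d$.

Let $x$ be a level. Then $W_y(x)=0$ whenever $|t|>1$. For $|t|<1$, the equation $x=y+th(y)$ has a unique solution $y_t$, and $|dt/dy|=(1+t\operatorname{sgn}y)/h(y)$. Hence

$$Q(x)=\int_{-1}^1J(t)\,W_{y_t}(x)\,\xi(y_t)\,dt.$$

Each factor of $W_{y_t}(x)$ lies in $[1-t^2,1]$, so $0\le1-W_{y_t}(x)\le t^2d$ on $\mathcal A$. By (3.8) and Jensen's inequality,

$$(Q(x)-\xi(x))^2\le2\int_{-1}^1J(t)\,(\xi(y_t)-\xi(x))^2dt+\frac{C\,\xi(x)^2}{d^2}.$$

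Now choose the level $x$ at random. Given $x$, the other entries are independent Gaussians. The binomial variance gives, for any $y$ determined by $x$,

$$\big\langle(\xi(y)-\xi(x))^2\,\big|\,x\big\rangle\le1+N|\Phi(y)-\Phi(x)|. \tag{3.9}$$

This includes $y=-\infty$, where $\xi=0$.

We also have $|\Phi(y_t)-\Phi(x)|\le2|t|h(x)$. For $|t|\le\frac12$ this follows from $|x-y_t|\le|t|(h(x)+|x-y_t|)$, and otherwise the right side exceeds one. Therefore $\langle\mathbf 1_{\mathcal A}(Q(x)-\xi(x))^2\rangle\le CmR$.

Since $j=N\Phi(E_j)+\xi(E_j)$, we may compare $P$ with the trial polynomial $NH_d+Q$. Using (3.6), we get

$$\Big\langle\frac{\mathbf 1_{\mathcal A}}{N}\sum_j(j-P(E_j))^2\Big\rangle\le C\sigma^2,\qquad \sigma^2=mR+N^22^{-d}. \tag{3.10}$$

*Step 2.* Cut the line into $d$ cells of Gaussian measure $1/d$. Let $x^\flat$ be the left end of the cell containing $x$, and put

$$z_j=P(E_j)-N\Phi(E_j)-\xi(E_j^\flat)=[P(E_j)-j]+[\xi(E_j)-\xi(E_j^\flat)].$$

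By (3.9) and (3.10), $\langle\mathbf 1_{\mathcal A}\sum_jz_j^2\rangle\le CN\sigma^2$.

The critical points of $P-N\Phi$ solve $e^{x^2/2}P'(x)=N/\sqrt{2\pi}$. The left side has derivative $e^{x^2/2}(P''+xP')$, so Rolle's theorem allows at most $d+1$ of them. Together with the cell boundaries, they divide the line into at most $2d+1$ intervals. Within each interval the sequence $z_j$ is monotone, and $z_{j+1}-z_j=s_j-s_j^0$.

Fix $M>0$. At most $2d$ spacings cross from one interval to another. At most $2M^{-2}\sum z_j^2$ spacings have an end with $|z_j|>M$. By monotonicity, the remaining increments in each interval have total absolute value at most $2M$. Thus

$$\sum_j\min(1,|s_j-s_j^0|)\le2d+2M(2d+1)+\frac{2}{M^2}\sum_jz_j^2. \tag{3.11}$$

Divide by $N-1$, average on $\mathcal A$, and add $\Pr(\mathcal A^c)$. The result is at most $C[(1+M)/m+\sigma^2/M^2]$. The choice $M=(m\sigma^2)^{1/3}$ gives (3.7). ∎

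*Proof of (b).* Apply the law of large numbers and the Glivenko–Cantelli theorem to the normal equations. They show that the coefficients of $P/N$ converge in probability to those of $H_d$. By Lemma 1, $(E_i,E_{i+1},s_i^0)$ converges in law to $(X,X,S_\infty)$. Cauchy's mean value theorem gives $s_i=s_i^0P'(\zeta)/N\phi(\zeta)$ for some $\zeta\in(E_i,E_{i+1})$, and the limit follows. Its absolute mean is $\int_{\mathbb R}|H_d'|\,dx=\infty$. ∎

*Proof of (c).* We show that the fit almost interpolates in the tails. This is akin to the saturation known for discrete orthogonal polynomials [17]. Choose $R=R(\alpha)$ so large that

$$\Pr(|X|>R)\le\frac\alpha{16},\qquad \sup_x\int_{|y|>R}\log^+\frac{2|y|}{|x-y|}\,\phi(y)\,dy\le\frac\alpha{32}.$$

Condition on one entry taking a value $x\in[2R,3R]$. Let $\mathcal O$ be the set of the other levels outside $[-R,R]$. Call $x$ *good* if

$$|\mathcal O|\le\frac d2,\qquad \sum_{y\in\mathcal O}\log^+\frac{2|y|}{|x-y|}\le\frac d4.$$

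By Markov's inequality, this has conditional probability at least $3/4$. For good $x$, the polynomial

$$Q(z)=\Big(\frac zx\Big)^{\lfloor d/2\rfloor}\prod_{y\in\mathcal O}\frac{z-y}{x-y}$$

has degree at most $d$. It equals one at $x$ and vanishes on $\mathcal O$. On $[-R,R]$ it satisfies $|Q|\le2^{-\lfloor d/2\rfloor}e^{d/4}\le2e^{-d/11}$.

The residuals $e_j=j-P(E_j)$ obey $\sum e_jQ(E_j)=0$ and $\sum e_j^2\le N^3$. The residual at a good level is therefore at most $2N^2e^{-d/11}$ in absolute value.

Let $p=\Phi(3R)-\Phi(2R)$. On average the window $[2R,3R]$ contains at least $Np-1$ spacings, and at most $Np/4$ levels that are not good. So on average at least $Np/2-1$ spacings join two good levels. As $s_j-1=e_j-e_{j+1}$, the claim follows. ∎

For the cubic, $H_3'(x)=(5-x^2)/8\sqrt\pi$. In the limit, a fraction $\Pr(|X|>\sqrt5)\approx2.5\%$ of the unfolded spacings is even negative.

We turn to parametric unfolding.

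**Theorem 2.** Assume (A) and (B). Let $p_N$ be the NNS distribution, rescaled to unit mean. Then

$$\int_0^\infty(1+s^2)\,\Big|\,p_N(ds)-e^{-s}\Big[1-\frac\nu N\Lambda(s)\Big]ds\,\Big|=\tilde O(N^{-3/2}). \tag{3.12}$$

In particular, up to $\tilde O(N^{-3/2})$, the spacing variance is $1-2\nu/N$. To the same accuracy, the total variation distance from (1.1) is $c_0|\nu|/N$, where

$$c_0=(\sqrt2-1)e^{\sqrt2-2}+(\sqrt2+1)e^{-\sqrt2-2}\approx0.310.$$

*Proof.* We use (2.1) and follow the fit as the gap opens. Let $\theta(s)$ be the fitted parameter when $S=s$, and put

$$\tau(s)=(N+1)\int_{v_-}^{v_+}w_{\theta(s)}(u)\,du.$$

Then $\tau(S)\le N+1$ is the unfolded spacing, up to a constant factor.

Let $K=5\log N$. Let $\mathcal G$ be the event that $v^*$ and all $V_j^*$ exceed $2N^{-5}$, and that the empirical distribution function of the $V_j$ is within $\frac12N^{-1/2}\log N$ of $u$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\mathcal G\cap\{S\le K\}$ has probability $1-O(N^{-4})$.

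On $\mathcal G$ the sample is regular for all $s\le K$. Along the motion, $u^*$ stays above half its initial value for every level. In this proof, $\approx$ means that the absolute difference, averaged on $\mathcal G$, is $\tilde O(N^{-3/2})$ uniformly in $s\le K$.

*Step 1: response of the fit.* By (3.2) and (3.3), with $\kappa_j=\kappa(V_j)$,

$$\frac{d\theta}{db}=\frac1N\sum_j\psi'(V_j)\kappa_j+\tilde O\Big(\frac1{N^{3/2}}\sum_j\frac{|\kappa_j|}{V_j^*}+\frac1{N^2}\sum_j\frac{\kappa_j^2}{(V_j^*)^2}+\frac1{Nv^*}\Big).$$

The last term accounts for the two ends of the gap. Direct integration gives, for $v^*>2N^{-5}$,

$$\int\psi'\kappa=-\psi(v),\qquad \int\frac{|\kappa|}{u^*}=|\log v^*|,\qquad \int\frac{\kappa^2}{(u^*)^2}\le\frac1{v^*},\qquad \int|\psi'|^2\kappa^2=\tilde O\Big(\frac1{v^*}\Big).$$

Given $v$, the mean of $\mathbf 1_{\mathcal G}|d\theta/db+\psi(v)|$ is thus $\tilde O((Nv^*)^{-1/2}+(Nv^*)^{-1})$. Its integral over $v^*>2N^{-5}$ is $\tilde O(N^{-1/2})$. Hence

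$$\theta'(s)\approx-\psi(v)/N,\qquad \theta(s)\approx\theta(0)-s\psi(v)/N. \tag{3.13}$$

*Step 2: the unfolded gap.* Differentiation gives

$$\tau'(s)=(1-v)\,w_{\theta(s)}(v_+)+v\,w_{\theta(s)}(v_-)+s\,\theta'(s)\cdot\overline{\nabla_\theta w},$$

where the bar denotes the average over the gap. For $u$ in the gap, (3.1) gives

$$w_\theta(u)=w_\theta(v)+\tilde O\Big(\frac{N^{-3/2}}{v^*}\Big),\qquad \nabla_\theta w_\theta(u)=\ell(v)+\tilde O\Big(N^{-1/2}+\frac1{Nv^*}\Big).$$

It also gives $\nabla_\theta w_\theta=\tilde O(1)$. Define

$$a=w_{\theta(0)}(v)-1=\ell(v)\cdot\theta(0)+\tilde O(N^{-1}),\qquad \chi=\ell(v)\cdot\psi(v)/N.$$

Then (3.13) yields

$$\tau'(s)\approx1+a-2\chi s,\qquad \tau(s)\approx\tau_0(s):=(1+a)s-\chi s^2. \tag{3.14}$$

On $\mathcal G$ we have the deterministic bounds $a=\tilde O(N^{-1/2})$, $\chi=\tilde O(N^{-1})$ and $\tau(s)-s=\tilde O(N^{-1/2})$.

*Step 3: change of variable.* Put

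$$q(t)=e^{-t}\big[1+(a-2\chi)(t-1)-(N^{-1}+2\chi-a^2)\Lambda(t)\big].$$

For $s\le K$ we have $\rho_N(s)=e^{-s}[1-\Lambda(s)/N]+\tilde O(N^{-2})$. Taylor expansion then gives $q(\tau_0)\tau_0'=\rho_N+\tilde O(N^{-3/2})$. Since $q$ and $q'$ are bounded, (3.14) implies $q(\tau)\tau'\approx\rho_N$.

For continuous $f$ with $|f(t)|\le1+t^2$, substitution gives

$$\int_0^Kf(\tau)\,q(\tau)\,\tau'\,ds=\int_0^{\tau(K)}fq\,dt.$$

This identity does not require $\tau$ to be monotone. As $\tau(K)\ge K-1$, we obtain, uniformly in $f$,

$$\langle f(\tau(S))\rangle=\int_0^\infty f\,\langle\mathbf 1_{\mathcal G}\,q\rangle\,dt+\tilde O(N^{-3/2}).$$

By (3.2), $\theta(0)=N^{-1}\sum\psi(V_j)+\tilde O(N^{-1})$ on $\mathcal G$, and the sum is independent of $v$. The functions $\ell$ and $\psi$ have all moments. Hence $\langle\mathbf 1_{\mathcal G}a\rangle=\tilde O(N^{-1})$, and up to $\tilde O(N^{-3/2})$,

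$$\langle\mathbf 1_{\mathcal G}a^2\rangle=\frac{\operatorname{tr}(I\Omega)}{N},\qquad \langle\mathbf 1_{\mathcal G}\chi\rangle=\frac kN.$$

In the norm and to the accuracy of (3.12), the law of $\tau(S)$ is therefore

$$e^{-t}\big[1+A(t-1)-\nu\Lambda(t)/N\big],\qquad A=\tilde O(N^{-1}).$$

Its mean is $1+A+\tilde O(N^{-3/2})$. Rescaling to unit mean cancels the term $A(t-1)$ and proves (3.12).

The last two assertions follow from $\int_0^\infty s^2\Lambda e^{-s}ds=2$ and $\Lambda e^{-s}=\frac d{ds}[(s-s^2/2)e^{-s}]$, the zeros of $\Lambda$ being $2\pm\sqrt2$. ∎

### II. Long range correlations

Let $n(L,\varepsilon)$ count the unfolded levels in $[\varepsilon,\varepsilon+L]$, and define

$$\Sigma^2(L)=\frac1{N-L}\int_0^{N-L}\big\langle(n(L,\varepsilon)-L)^2\big\rangle\,d\varepsilon.$$

For $0<\lambda<1$, let $\bar\ell$ and $\bar\psi$ be the averages of $\ell$ and $\psi$ over $[y,y+\lambda]$, and put

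$$\nu(\lambda)=\frac1{1-\lambda}\int_0^{1-\lambda}\big(1+2\,\bar\ell\cdot\bar\psi-\bar\ell^{\,T}\Omega\,\bar\ell\,\big)\,dy. \tag{3.15}$$

Moving averages converge in $L^2$, so $\nu(\lambda)\to\nu$ as $\lambda\to0$.

**Theorem 3.** Assume (A) and (B). Uniformly for $1\le L<N$,

$$\Sigma^2(L)=L-\frac{L^2}{N}\Big[\nu\Big(\frac LN\Big)+\tilde O(N^{-1/2})\Big]. \tag{3.16}$$

For $L$ proportional to $N$, the main term agrees with Durbin's covariance [15]. The uniform error bound extends it down to $L$ of order one, where a weak limit cannot resolve the correction.

*Proof.* Label the entries in their original, unordered sequence, and put $y_j=\Psi_{\hat\theta}(U_j)$. We compute the joint law of $(y_1,y_2)$. Condition on $U_3,\dots,U_N$ satisfying the conditions imposed on the $V_j$ in $\mathcal G$, and restrict $(U_1,U_2)$ to the square $U_1^*,U_2^*\ge2N^{-5}$. The discarded probability is $O(N^{-4})$.

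The map $(U_1,U_2)\mapsto(y_1,y_2)$ is Lipschitz and piecewise $C^1$, with

$$\frac{\partial y_j}{\partial U_l}=\delta_{jl}\,w_{\hat\theta}(U_j)+\nabla_\theta\Psi_{\hat\theta}(U_j)\cdot\frac{\partial\hat\theta}{\partial U_l}.$$

The last term is $\tilde O(U_j^*/NU_l^*)$, and $y_j-U_j=\tilde O(N^{-1/2}U_j^*)$. In the coordinates $\log(u/(1-u))$, the map thus differs from the identity by a function whose size and Lipschitz constant are $\tilde O(N^{-1/2})$. So it is injective, and by the contraction principle its image covers the square $y_1^*,y_2^*\ge8N^{-5}$.

Let $r_\theta=1/(w_\theta\circ\Psi_\theta^{-1})$. By (3.1), $\nabla_\theta r_\theta=-\ell+\tilde O(N^{-1/2})$ for $\theta=\tilde O(N^{-1/2})$. The product of the off-diagonal Jacobian entries is $\tilde O(N^{-2})$. On the smaller square, the conditional density is therefore

$$\prod_{j=1}^2\Big[r_{\hat\theta}(y_j)-\frac{(g\cdot\psi')(y_j)}{N}\Big]+\tilde O(N^{-3/2}).$$

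Integrating (3.2) in $U_1$ and $U_2$, starting from $(\frac12,\frac12)$, gives

$$\hat\theta=\theta^\circ+\frac{\psi(y_1)+\psi(y_2)}{N}+\tilde O(N^{-3/2}).$$

Here $\theta^\circ=N^{-1}\sum_{j\ge3}\psi(U_j)+\tilde O(N^{-1})$ depends only on $U_3,\dots,U_N$. The density becomes

$$(1+\alpha(y_1))(1+\alpha(y_2))-\frac{\ell(y_1)\cdot\psi(y_2)+\psi(y_1)\cdot\ell(y_2)}{N}+\tilde O(N^{-3/2}),$$

where

$$\alpha=r_{\theta^\circ}-1-(g\cdot\psi)'/N=-\ell\cdot\theta^\circ+\tilde O(N^{-1}).$$

Now average over $U_3,\dots,U_N$. The mean $\beta$ of $\alpha$ is $\tilde O(N^{-1})$, and we set $\beta=0$ for $y^*<8N^{-5}$. Up to a signed measure of total mass $\tilde O(N^{-4})$, the law of $(y_1,y_2)$ has density

$$1+\beta(y_1)+\beta(y_2)-\frac{Y(y_1,y_2)-1}{N}+\tilde O(N^{-3/2}),$$

with

$$Y(y_1,y_2)=1+\ell(y_1)\cdot\psi(y_2)+\psi(y_1)\cdot\ell(y_2)-\ell(y_1)^T\Omega\,\ell(y_2).$$

Since $\int\ell=\int\psi=0$, normalization forces $\int\beta=\tilde O(N^{-3/2})$. The marginal density is then $1+\beta+\tilde O(N^{-3/2})$.

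Let $\lambda=L/N$, and let $\Delta=[y,y+\lambda]$ be a window containing $n$ of the $y_j$. The one- and two-level densities give $\langle n\rangle$ and $\langle n(n-1)\rangle$, and hence

$$\langle(n-L)^2\rangle=L+N\int_\Delta\beta-N\iint_{\Delta^2}Y+\tilde O(L^2N^{-3/2}).$$

Averaged over $y$, the double integral gives the term $\nu(\lambda)L^2/N$ of (3.16).

It remains to bound the term containing $\beta$. For $\lambda\ge\frac12$ it is $\tilde O(1)$, which is within the error. For $\lambda<\frac12$, the windows cover every point equally, except within distance $\lambda$ of the ends. Its average is then

$$O\Big(L\,\Big|\int\beta\,\Big|\Big)+\tilde O(\lambda^2)=\tilde O(L^2N^{-3/2}).$$

This proves (3.16). ∎

## 4. Discussion

The size effect of diagonal matrices depends on the unfolding as well as on $N$. For a parametric fit, both statistics behave to first order like those of $N/\nu$ exactly unfolded levels. An efficient fit adds one unit to $\nu$ for each parameter, which contains the known shift of Moran's statistic [13]. When $\nu>0$, the density at $s=0$ is lowered to $1-\nu/N$ in (1.3), the direction of the bias observed in [9].

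These formulas offer an explanation of the transition reported in [6]. The spacing variance is $\pi/2-1$ for (1.2) and $1$ for (1.1). The first-order variance $1-2\nu/N$ lies midway between them at

$$N_*=\frac{8\nu}{4-\pi}. \tag{4.1}$$

This gives $N_*\approx22$ for the least-squares Gaussian fit, $28$ for the moment fit, and $9$ for exact unfolding. Equation (4.1) uses an asymptotic formula at moderate $N$, so it is an estimate and not a theorem. What is proved is that the deviation decays as $\nu/N$, with no threshold dimension.

For polynomial unfolding, no fixed degree gives the Poisson limit, and a degree proportional to $N$ turns part of the spectrum into a picket fence. Every growth rate between these extremes is admissible. We do not claim that the exponent in (3.7) is optimal, and we have not treated the number variance for this unfolding.

The oscillation count (3.11) does not use independence, and it also applies to chaotic spectra. Normalize the GOE so that its limiting distribution function $F_{\rm sc}$ is the semicircle law on $[-2,2]$, and fix $\eta>0$. With probability tending to one, all levels lie in $[-3,3]$ and $\sup|\mathcal N-NF_{\rm sc}|\le N^\eta$ [18]. Since $F_{\rm sc}'$ is Hölder continuous of order $\frac12$, Jackson's theorem [16] gives a polynomial of degree $d$ within $Cd^{-3/2}$ of $F_{\rm sc}$ on $[-3,3]$.

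The numbers $z_j=P(E_j)-NF_{\rm sc}(E_j)$ thus have root mean square at most $C(N^\eta+Nd^{-3/2})$. They form $O(d)$ monotone runs, because inside $(-2,2)$ the critical points solve $4\pi^2P'^2=N^2(4-x^2)$, and outside they solve $P'=0$. As in Step 2 of Theorem 1(a), the mean truncated difference between polynomial and semicircle spacings is at most $C(dN^{\eta-1}+d^{-1/2})^{2/3}$. Polynomial unfolding therefore preserves the GOE spacing law whenever $d\to\infty$ and $d\le N^{1-2\eta}$.
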